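\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\EF}{E_{\rm F}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Reflectionless edge states in synthetic dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct synthetic Hall ribbons, with any uniform flux and any number $W\ge2$ of internal states, whose Green's function at the Fermi energy connects only adjacent legs. Their chiral edge states are transmitted with probability exactly one through any potential, however strong or long, that leaves one leg unperturbed. If all legs feel a weak potential $V$, the reflection amplitude is of order $V^W$, instead of $V$ as in the usual Hofstadter ribbon. We prove that no static single-channel lattice with $W$ legs and tunneling between neighboring sites reaches a higher order. A variant that needs only ordinary tunneling and on-site couplings reaches order $W/3$.
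\end{abstract}

\maketitle

The internal states of an atom can serve as the sites of an extra dimension~\cite{Boada}. Celi {\it et al.} showed that Raman transitions then turn a 1D optical lattice into a Hofstadter ribbon with chiral edge states~\cite{Celi}. Such ribbons have been realized with a few legs~\cite{Mancini,Stuhl,Genkina} and, without the lattice, with the 17 sublevels of dysprosium~\cite{Chalopin}; see Ref.~\cite{Review} for a recent review. Their small width limits the protection of the edge states, which relies on the distance between the two edges~\cite{Halperin,Balling}. For three legs, Ref.~\cite{Celi} found a transmission close to one for an impurity on an edge, and zeros of transmission for a spin-independent impurity. At every finite width, both impurities reflect at first order in their strength $V$. A wider ribbon only reduces the prefactor.

First-order backscattering can be removed by locking spin to momentum~\cite{Budich15,Han,Hu}. The closest earlier work is that of Han, Gneiting, and Leykam~\cite{Han}, who did this in a two-leg ladder and found numerically that the localization length changes from $\xi\propto V^{-2}$ to $\xi\propto V^{-4}$. Perfect transmission is also known for periodically driven lattices~\cite{Budich17}, for emitters coupled chirally to a clean waveguide~\cite{Chiral}, and for resonant, correlated disorder~\cite{Dimer}. To our knowledge, it has remained open how many orders of backscattering by an arbitrary potential a static lattice with $W$ states can cancel.

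Here we show that the answer is $W-1$, and we give a Hall ribbon that attains it for every width and flux. The same ribbon is exactly reflectionless whenever one of its legs is clean. As in the work of Kapit and Mueller on flat bands~\cite{Kapit}, longer-range hopping makes an approximate property of the Hofstadter model exact. In our case the object that is designed is the Green's function. The derivations are given in the Supplemental material.

{\it Model.} Let $n$ label the lattice sites and $m=1,\dots,W$ the internal states, or legs. We set $\hbar=1$ and neglect interactions. For $0<\gamma<2\pi$ and $0<\lambda\le1$, consider
\begin{align}
H={}&-t\sum_{n,m,m'}\lambda^{|m-m'|}
\Big(e^{-i\gamma\frac{m+m'}{2}}a^\dag_{n+1,m'}a_{n,m}+{\rm H.c.}\Big)\nonumber\\
&+\sum_{n,\,m\ne m'}\Omega_{|m-m'|}\,a^\dag_{n,m'}a_{n,m},
\label{eq:H}
\end{align}
with $t>0$ and with on-site couplings and Fermi energy
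\begin{equation}
\Omega_d=2t\lambda^d\cos\frac{(d+1)\gamma}{2},\qquad
\EF=-2t\cos\frac{\gamma}{2}.
\end{equation}
The phases are the Peierls phases of a uniform flux $\Phi=\gamma/2\pi$ per plaquette, and the terms with $m=m'$ are those of Ref.~\cite{Celi}. The new ingredients are diagonal links and couplings between distant legs, which decay exponentially for $\lambda<1$. For $W=2$, $\lambda=1$, and $\gamma=\pi$, Eq.~\eqref{eq:H} is the gapless ladder of Ref.~\cite{Han}.

{\it Edge states.} Write $\sigma=\sin(\gamma/2)$ and
\begin{equation}
s_m=\sin\frac{k+\gamma(m+\frac12)}{2},\quad
D_m=(1-\lambda^2)s_m^2+\lambda^2\sigma^2 .
\end{equation}
The Bloch matrix $K(k)=H(k)-\EF$ is real and symmetric, and its elements factorize:
\begin{equation}
K_{mm'}=4t\,\lambda^{m'-m}s_{m-1}s_{m'}\qquad(m\le m').
\label{eq:K}
\end{equation}
Its determinant is $(4t)^Ws_0s_WD_1\cdots D_{W-1}$, and every $D_m$ is positive. There are therefore exactly two Bloch waves at $\EF$. The one at $k_R=-\gamma/2$ occupies only the leg $m=1$ and has velocity $v=2t\sigma$. The one at $k_L=k_R-\gamma W$ occupies only the leg $m=W$ and has velocity $-v$.

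Edge states confined to one row also occur at special points of two-band Chern insulators~\cite{QWZ}. Higher orders of scattering, however, pass through virtual states of all momenta, so more is needed. A matrix of the form~\eqref{eq:K} has a tridiagonal inverse~\cite{GK}. Hence the Green's function $G=(\EF+i0^+-H)^{-1}$ obeys
\begin{equation}
G_{mm'}(k)=0\quad\text{for }|m-m'|>1\text{ and all }k .
\label{eq:tri}
\end{equation}
Between two collisions, an atom moves by at most one leg.

For $\lambda<1$ the ribbon is a strip cut from a Chern insulator. In the infinite plane $\EF$ lies in a gap for every flux, the density is $\Phi$ atoms per site, and the Chern number is one. This does not conflict with the theorem that a Chern insulator cannot have a finite-range equal-time Green's function~\cite{BK}, since Eq.~\eqref{eq:tri} concerns a single energy.

{\it Impurities and disorder.} We add a potential
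\begin{equation}
V=\sum_{n=1}^L\sum_{m=1}^W V_{n,m}\,a^\dag_{n,m}a_{n,m}
\end{equation}
and send in an edge state at $\EF$. Let $r$ be its reflection amplitude, $R=|r|^2$, and $T=1-R$. We obtain three results.

(i) {\it If $V$ vanishes on any one leg, then $T=1$ exactly.} This holds for every length $L$ and for potentials of any shape and strength on the other $W-1$ legs. One may also change the hoppings arbitrarily within the sample, separately among the legs on each side of the clean one.

For $W\ge3$, arbitrary damage to both edges thus causes no reflection. If the legs are the Zeeman sublevels of an integer spin, a perturbation $b_1(x)F_z+b_2(x)F_z^2$ vanishes on $m_F=0$. The transmission is then exactly immune to inhomogeneous Zeeman shifts, already for $F=1$.

(ii) {\it If all legs are perturbed, $r$ is of order $V^W$.} More precisely, there are constants $\Delta,V_*>0$, which depend on $t,\gamma,\lambda$ but not on $W$ or $L$, such that every potential with $|V_{n,m}|\le V_0\le V_*$ gives
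\begin{equation}
R\le32\frac{L^2}{\ell^2},\quad T\ge e^{-5L/\ell},\quad
\ell=\frac{v}{2\Delta}\Big(\frac{\Delta}{V_0}\Big)^{W}.
\label{eq:bounds}
\end{equation}
These bounds are nonperturbative and involve no disorder average. They hold even for a grating tuned to Bragg reflection between the edges. The cancellation also extends to nearby energies: for fixed $L$ and $\gamma W\notin2\pi\mathbb Z$,
\begin{equation}
r=O\big[(V_0+|E-\EF|)^W\big].
\label{eq:window}
\end{equation}

As an example, take the spin-independent impurity of Ref.~\cite{Celi}, a potential $U$ on all legs at one site. For $W=3$, $\gamma=\pi$, and $\lambda=1$,
\begin{equation}
\frac RT=\frac{4u^6}{(1-u^2)^2},\qquad u=\frac{U}{4t},
\label{eq:example}
\end{equation}
so an impurity with $|U|=t$ reflects only $R=1/901$.

(iii) {\it For $\lambda=1$, weak random potentials give $\xi\propto V^{-2W}$.} Define $\xi^{-1}=-\lim_{L\to\infty}\av{\ln T}/L$. Let the $V_{n,m}$ be $\eta$ times bounded random variables. As $\eta\to0$,
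\begin{equation}
\frac1\xi=4\sigma^2\,{\rm Var}\bigg(\prod_{m=1}^W\frac{V_{n,m}}{4t\sigma^2}\bigg)+O(\eta^{2W+1})
\label{eq:xi}
\end{equation}
in each of two cases: (a) all $V_{n,m}$ are independent and identically distributed with zero mean, and the flux is arbitrary; (b) the columns $(V_{n,1},\dots,V_{n,W})$ are independent and identically distributed, and $\gamma W\notin\pi\mathbb Z$. Case (b) includes spin-independent disorder. Case (a) derives the exponent $-4$ observed in the gapless ladder of Ref.~\cite{Han}, and it gives $-6$ for $F=1$ and $-20$ for $F=9/2$.

{\it Optimality.} Consider now any ribbon
\begin{equation}
H(k)=h+Je^{-ik}+J^\dag e^{ik},
\label{eq:general}
\end{equation}
with arbitrary $W\times W$ matrices $h=h^\dag$ and $J$. We call it single-channel if it has exactly two Bloch waves at $\EF$, both with nonzero velocity. The following statements hold for every such ribbon.

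(iv) {\it For a spin-independent impurity, $r(U)$ vanishes at $U=0$ to order at most $W$, and $R\to1$ as $|U|\to\infty$.} The exponent in (ii) is therefore the largest possible, and the clean leg in (i) cannot be dispensed with.

(v) {\it Property (i) holds if and only if the legs can be numbered so that the two waves occupy only the first and the last leg and Eq.~\eqref{eq:tri} holds.} In that case $H_{1W}(k)\not\equiv0$. The long-range couplings in Eq.~\eqref{eq:H} are thus unavoidable: a direct link between the edges must cancel the paths through the bulk.

{\it On-site couplings only.} Diagonal links can be produced by laser-assisted tunneling~\cite{Diagonal}, and a cross-linked two-leg ladder has been built~\cite{Kang}. Exact protection is also possible without them. Keep the tunneling of Ref.~\cite{Celi}, with dispersion $-2t\cos(k+\gamma m)$ on leg $m$, and take $\Phi=1/3$, $\EF=-t$, and $W=3\nu$. Group the legs into consecutive triples $j=1,\dots,\nu$. Let $p_j$ and $q_j$ be the vectors with components $(\frac12,1,2)$ and $(2,1,\frac12)$ on triple $j$ and zero elsewhere. Choose the on-site couplings and detunings as
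\begin{equation}
M=t\,(p_1p_1^T+q_\nu q_\nu^T)
+\frac t2\sum_{j=1}^{\nu-1}(q_jp_{j+1}^T+p_{j+1}q_j^T).
\label{eq:M}
\end{equation}
They connect states at most five legs apart, whatever the width. This ribbon is single-channel, its two waves occupy only the first and the last triple, and $G$ connects only equal or adjacent triples. Consequently $T=1$ exactly whenever one triple is clean, and $r=O(V^{W/3})$ otherwise.

{\it Conclusions.} A synthetic dimension with a few states can support exactly reflectionless edge transport if its Green's function is made short-ranged. Each added state then cancels one more order of backscattering by a general potential, and no single-channel ribbon of the form~\eqref{eq:general} does better. The price is calibration: an error $\delta H$ in the couplings generally restores a reflection amplitude of order $V\delta H$. We have derived Eq.~\eqref{eq:xi} only for $\lambda=1$; for $\lambda<1$ we have the weaker bound $\xi\ge\ell/5$. The effect of interactions, and the best order attainable with on-site couplings alone, remain open.

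\clearpage
\onecolumngrid

\section{Supplemental material}

\subsection{The clean ribbon}

\subsubsection{Spectrum at the Fermi energy}

Acting on plane waves $e^{ikn}$, Eq.~\eqref{eq:H} gives, for $d=m'-m\ge0$,
\[
K_{mm'}=2t\lambda^d\Big[\cos\frac{(d+1)\gamma}{2}-\cos\Big(k+\gamma\frac{m+m'}{2}\Big)\Big],
\]
which is Eq.~\eqref{eq:K}. Thus $K_{mm'}=4t\,x_my_{m'}$ for $m\le m'$, with $x_m=\lambda^{-m}s_{m-1}$ and $y_m=\lambda^ms_m$. Since $s_{m-1}s_{m+1}=s_m^2-\sigma^2$,
\begin{equation}
x_{m+1}y_m-x_my_{m+1}=D_m/\lambda>0 .
\label{eq:wr}
\end{equation}
Below we divide by some $s_m$; the resulting identities extend to all $k$ by analyticity.

Subtract $y_W/y_{W-1}$ times column $W-1$ of $K$ from column $W$. Only the last entry survives, and it equals $4tD_{W-1}s_W/s_{W-1}$. By induction, the leading $m\times m$ minor of $K$ is
\begin{equation}
(4t)^m\,s_0s_m\,D_1\cdots D_{m-1}.
\label{eq:minors}
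\end{equation}
So $\det K$ vanishes only at $s_0=0$ and $s_W=0$, that is, at $k_R$ and $k_L$. The first column of $K$ vanishes at $k_R$ and the last one at $k_L$. The null vectors therefore lie on legs $1$ and $W$, with velocities $\partial_kK_{11}=v$ and $\partial_kK_{WW}=-v$. This remains true if $k_R=k_L$ modulo $2\pi$, because $K_{1W}\propto s_0s_W$ then has a double zero and the velocity matrix is diagonal on the null space.

\subsubsection{Green's function}

We claim that $G(k)=-K^{-1}$ is the symmetric tridiagonal matrix with
\begin{align}
G_{m,m+1}&=\frac{\lambda}{4tD_m},&
G_{mm}&=-\frac{s_{m-1}s_m-\lambda^4s_{m-2}s_{m+1}}{4tD_{m-1}D_m}\quad(1<m<W),\nonumber\\
G_{11}&=-\frac{s_1}{4ts_0D_1},&
G_{WW}&=-\frac{s_{W-1}}{4ts_WD_{W-1}} .
\label{eq:G}
\end{align}
This is the classical inversion of a single-pair matrix~\cite{GK}, and it is checked as follows. The numerator of $G_{mm}$ equals $\lambda^2(x_{m+1}y_{m-1}-x_{m-1}y_{m+1})$. With Eq.~\eqref{eq:wr}, substitution shows that rows $1,\dots,W-1$ of $G$ annihilate $x$ and rows $2,\dots,W$ annihilate $y$. Column $m'$ of $K$ is proportional to $x$ for $m\le m'$ and to $y$ for $m\ge m'$, so $GK$ is diagonal. For $m<W$, column $m$ differs from $4t\,y_m\,x$ at position $m+1$ by $-4tD_m/\lambda$, which gives $(GK)_{mm}=-1$. Equation~\eqref{eq:wr} gives $(GK)_{WW}=-1$ directly.

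Only $G_{11}$ and $G_{WW}$ have real poles. At $k_R$ we have $s_1=\sigma$ and $D_1=\sigma^2$, and at $k_L$ we have $s_{W-1}=-\sigma$ and $D_{W-1}=\sigma^2$. We may therefore write $G=\Gamma+B$, where $B$ is regular and the only nonzero elements of $\Gamma$ are
\[
\Gamma_{11}(k)=-\frac1{2v}\cot\frac{k-k_R}{2},\qquad
\Gamma_{WW}(k)=\frac1{2v}\cot\frac{k-k_L}{2}.
\]
These are the propagators of Stacey's chiral lattice fermions~\cite{Stacey}. With the retarded prescription, and with the step function defined by $\theta(0)=\frac12$, they read
\begin{equation}
\Gamma_{11}(n)=-\frac iv\,\theta(n)e^{ik_Rn},\qquad
\Gamma_{WW}(n)=-\frac iv\,\theta(-n)e^{ik_Ln}.
\label{eq:Gamma}
\end{equation}

The remainder $B$ is Hermitian and tridiagonal. Its elements are translates in $k$ of four fixed periodic functions, whose only poles are the complex zeros of the $D_m$. Fix $\mu_0\in(0,1]$ smaller than the distance of these zeros from the real axis, and define the submultiplicative norm
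\[
\|X\|_0=\sup_{n,m}\sum_{n',m'}|X_{nm,n'm'}|\,e^{\mu_0|n-n'|}.
\]
The Fourier coefficients of the four functions decay exponentially at a rate larger than $\mu_0$. Hence $\|B\|_0\le1/\Delta$ for some $\Delta>0$ independent of $W$. This defines $\Delta$, and we set $V_*=\min(\Delta/2,\mu_0v/5)$.

For $\lambda=1$, $B$ does not depend on $k$. With $\Lambda=4t\sigma^2$ and $c=\cos(\gamma/2)$,
\begin{equation}
B_{m,m+1}=1/\Lambda,\qquad B_{mm}=-2c/\Lambda\quad(1<m<W),\qquad B_{11}=B_{WW}=-c/\Lambda .
\label{eq:B1}
\end{equation}
One can then take $\mu_0=1$ and $\Delta=2t(1-|c|)$.

\subsubsection{Chern number}

For $\lambda<1$ and $m\in\mathbb Z$, $K$ is bounded. The interior elements in Eq.~\eqref{eq:G} define a bounded operator with $GK=-1$, so $\EF$ lies in a gap of the plane for every $\gamma$.

The number of negative eigenvalues of the ribbon matrix $K(k)$ equals the number of sign changes in its sequence of leading minors. By Eq.~\eqref{eq:minors}, this is the number of sign changes in $s_0,s_1,\dots,s_W$. Each product $s_{m-1}s_m$ is negative on a fraction $\Phi$ of the Brillouin zone. The density is thus exactly $\Phi$ per site for every $W$, and hence also in the plane. The St\v{r}eda formula~\cite{Streda} identifies the Chern number with the derivative of the density with respect to $\Phi$, which is one. The dependence of $\Omega_d$ on $\gamma$ does not matter here, since changing amplitudes at fixed flux cannot change the density while the gap stays open.

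\subsection{Scattering on an arbitrary potential}

\subsubsection{Formulation}

Take any single-channel ribbon~\eqref{eq:general}. Its bands are periodic in $k$, so its two waves move in opposite directions. Write them as $\psi_{R,L}=\chi_{R,L}e^{ik_{R,L}n}$, with unit vectors $\chi_{R,L}$ and velocities $v_R>0$ and $-v_L<0$. Then
\begin{equation}
G-G^\dag=-i\,\big(|\psi_R\rangle\langle\psi_R|/v_R+|\psi_L\rangle\langle\psi_L|/v_L\big).
\label{eq:optical}
\end{equation}
For a Hermitian perturbation $V$ of finite support, the scattering state and the reflection amplitude are given by
\begin{equation}
\psi=\psi_R+GV\psi,\qquad r=-i\,\langle\psi_L|V\psi\rangle/\sqrt{v_Rv_L}.
\label{eq:LS}
\end{equation}
The first equation is a finite linear system on the support of $V$, and it is solvable at any strength. Indeed, a null vector of the adjoint system obeys $\phi=VG^\dag\phi$. Then $\langle\phi|G|\phi\rangle$ is real, so $\phi$ is orthogonal to $\psi_R$ and $\psi_L$ by Eq.~\eqref{eq:optical}, and the Fredholm condition holds. The same reasoning, applied to $\phi=V\psi$, shows that homogeneous solutions do not contribute to $r$.

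\subsubsection{Proof of (i)}

Let $m_0$ be the clean leg. Write $V=V_<+V_>$, where the two parts act within the legs $m<m_0$ and $m>m_0$. Let $\psi$ solve Eq.~\eqref{eq:LS} with $V_<$ alone. The wave $\psi_R$ lies on leg $1$ and $G$ is tridiagonal, so $\psi$ vanishes on all legs $m>m_0$. Therefore $V_>\psi=0$, and $\psi$ also solves the full problem. The source $V\psi$ lies on the legs $m<m_0$, whereas $\psi_L$ lies on leg $W$. Hence $r=0$.

\subsubsection{Proof of (ii)}

We first sum over the regular part of the propagation by defining
\[
A=\sum_{j\ge0}V(BV)^j .
\]
This operator is Hermitian, is supported on $1\le n\le L$, and obeys $\|A\|_0\le2V_0$. Since $B$ is tridiagonal, only the terms with $j\ge W-1$ connect legs $1$ and $W$. Thus
\begin{equation}
\|A_{1W}\|_0,\ \|A_{W1}\|_0\le2V_0(V_0/\Delta)^{W-1}=v/\ell\le V_0 .
\label{eq:eps}
\end{equation}

The source $\phi=V\psi$ satisfies $\phi=A(\psi_R+\Gamma\phi)$, and $\psi_R+\Gamma\phi$ lies on legs $1$ and $W$ only. We remove the phases $e^{ik_Rn}$ and $e^{ik_Ln}$ from these two legs, which changes no norm, and call the two components $f$ and $g$. Put
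\[
a_n=1-\frac iv\sum_{n'\le n}\phi_{n',1},\qquad b_n=-\frac iv\sum_{n'>n}\phi_{n',W}.
\]
Then $a_0=1$, $b_0=r$, $|a_L|^2=T$, and $b_L=0$. By Eq.~\eqref{eq:Gamma}, $f_n=(a_{n-1}+a_n)/2$ and $g_n=(b_{n-1}+b_n)/2$. It follows that
\begin{align}
|a_n|^2-|a_{n-1}|^2&=\frac2v\,{\rm Im}\big[f_n^*(A_{11}f+A_{1W}g)_n\big],\label{eq:a}\\
|b_{n-1}|^2-|b_n|^2&=\frac2v\,{\rm Im}\big[g_n^*(A_{W1}f+A_{WW}g)_n\big].\label{eq:b}
\end{align}
We sum these equations with real weights $w_n$. For the diagonal blocks we use the fact that, for Hermitian $X$,
\begin{equation}
2\,|{\rm Im}\langle f|wX|f\rangle|=|\langle f|[w,X]|f\rangle|
\le\sum_n|f_n|^2\sum_{n'}|X_{nn'}|\,|w_n-w_{n'}| .
\label{eq:comm}
\end{equation}

{\it Bound on $R$.} Use $w_n=L-n+\frac12$ in Eq.~\eqref{eq:a} and $w_n=n-\frac12$ in Eq.~\eqref{eq:b}. The left sides sum to
\[
\tfrac12\sum_{n=1}^L(|a_{n-1}|^2+|a_n|^2)-L\ge\|f\|^2-L,\qquad
\tfrac12\sum_{n=1}^L(|b_{n-1}|^2+|b_n|^2)\ge\|g\|^2,
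\]
where $\|\cdot\|$ is the Euclidean norm on $1\le n\le L$. Since $|n-n'|\le e^{\mu_0|n-n'|}/\mu_0$, the right side of Eq.~\eqref{eq:comm} is at most $(2V_0/\mu_0)\|f\|^2\le(v/2)\|f\|^2$. By Eq.~\eqref{eq:eps} and Schur's test, the operator norm of $A_{1W}$ is at most $v/\ell$. With $\zeta=L/\ell$ we obtain
\[
\|f\|^2\le L+\tfrac12\|f\|^2+2\zeta\|f\|\|g\|,\qquad
\|g\|^2\le\tfrac12\|g\|^2+2\zeta\|f\|\|g\| .
\]
Hence $\|g\|\le4\zeta\|f\|$ and $(1-16\zeta^2)\|f\|^2\le2L$. If $32\zeta^2\le1$, summing Eq.~\eqref{eq:b} with $w_n=1$ gives
\[
R\le\frac2\ell\|f\|\|g\|\le\frac{16\zeta^2}{1-16\zeta^2}\le32\zeta^2 .
\]
If $32\zeta^2>1$, the bound follows from $R\le1$.

{\it Bound on $T$.} Let $N_n=|a_n|^2+|b_n|^2$ and $w_n=e^{\mu n}$, with $\mu=5/\ell$. Equation~\eqref{eq:eps} and $V_0\le V_*$ give $\mu\le\mu_0\le1$. Subtract Eq.~\eqref{eq:a} from Eq.~\eqref{eq:b}, sum with these weights, and put $S=\sum_nw_n(|f_n|^2+|g_n|^2)$.

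By convexity, $|w_n-w_{n'}|\le w_n(\mu/\mu_0)e^{\mu_0|n-n'|}$. The diagonal blocks therefore contribute at most $\mu S/2$. For the other two blocks we use
$2w_n|f_n||g_{n'}|\le w_n|f_n|^2+e^{\mu_0|n-n'|}w_{n'}|g_{n'}|^2$, and the same inequality with $f$ and $g$ exchanged. By Eq.~\eqref{eq:eps} they contribute at most $2S/\ell=2\mu S/5$. Since $9\mu/10\le2\tanh(\mu/2)$ for $\mu\le1$,
\[
\sum_nw_n(N_{n-1}-N_n)\le\frac{9\mu}{10}S\le\tanh\frac\mu2\,\sum_nw_n(N_{n-1}+N_n).
\]
This says that $\sum_ne^{\mu n}(N_{n-1}-e^\mu N_n)\le0$. The sum telescopes to $N_0\le e^{\mu L}N_L$, that is, $1+R\le e^{\mu L}T$. This completes the proof of Eq.~\eqref{eq:bounds}.

\subsubsection{Energies near the Fermi level}

If $\gamma W\notin2\pi\mathbb Z$, the poles at $k_R$ and $k_L$ are distinct. For small $\delta=E-\EF$, the retarded Green's function is then an integral over a fixed contour passing below $k_R$ and above $k_L$. On this contour $[E-H(k)]^{-1}=\sum_j(-\delta)^jG(k)^{j+1}$. Its term of order $\delta^j$ connects legs at most $j+1$ apart.

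The vector $\chi_R(E)$ is proportional to the first column of the integral of the same series around $k_R$. At order $\delta^j$, its component $m$ vanishes for $m>j+2$. It also vanishes for $m=j+2$, where the integrand is a product of regular off-diagonal elements of $G$. At this order $\chi_R$ therefore extends at most $j$ legs beyond the edge leg, and likewise $\chi_L$.

A Born term with $s$ factors of $V$ contains $s-1$ Green's functions. At total order $\delta^j$ it bridges at most $j+s-1$ steps across the ribbon, while reflection requires $W-1$. Hence $j+s\ge W$, which is Eq.~\eqref{eq:window}.

\subsubsection{A single column for $\lambda=1$}

By Eq.~\eqref{eq:B1}, $A=V(1-BV)^{-1}$ is now diagonal in $n$. For a column with potentials $V_1,\dots,V_W$, the corner cofactor of a tridiagonal matrix gives
$A_{1W}=\Lambda^{1-W}V_1\cdots V_W/\det(1-BV)$.
Let $\hat A$ be the real symmetric $2\times2$ block of $A/2v$ on legs $1$ and $W$. The definitions of $a_n$ and $b_n$ show that the column has the scattering matrix $(1-i\hat A)(1+i\hat A)^{-1}$. We call its diagonal elements $\tau$ and $\tau'$. Both off-diagonal elements equal
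\begin{equation}
\rho=\frac{-iA_{1W}/v}{\det(1+i\hat A)}
=-2i\sigma\,[1+O(V)]\prod_{m=1}^W\frac{V_m}{\Lambda},
\label{eq:rho}
\end{equation}
and $\tau\tau'=1-i(V_1+V_W)/v+O(V^2)$.

For $W=3$, $\gamma=\pi$, and $V_m=U$, the even and odd eigenvalues of $\hat A$ are $\alpha_+=u/(1-2u^2)$ and $\alpha_-=u$. Then $R/T=(\alpha_+-\alpha_-)^2/(1+\alpha_+\alpha_-)^2$, which is Eq.~\eqref{eq:example}.

\subsubsection{Proof of (iii)}

Let $Q=k_R-k_L=\gamma W$. Let $z_n$ be the reflection amplitude of the columns beyond $n$, referred to site $n$. It obeys $|z_n|\le1$ and is independent of column $n$. The usual composition law~\cite{ATAF} gives
\begin{equation}
z_{n-1}=e^{iQ}\Big(\rho_n+\frac{\tau_n\tau_n'z_n}{1-\rho_nz_n}\Big),\qquad z_L=0,\qquad
T=\prod_{n=1}^L\frac{1-|\rho_n|^2}{|1-\rho_nz_n|^2}.
\label{eq:rec}
\end{equation}
The limit defining $\xi$ exists by subadditivity, because $1/T$ is within a factor of four of the squared norm of a product of independent, identically distributed transfer matrices.

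Put $Z_j=L^{-1}\sum_n\av{z_n^j}$. Expanding the logarithms and using $\rho=O(\eta^W)$,
\begin{equation}
-\av{\ln T}/L=\av{|\rho|^2}-2\,{\rm Re}\,(\av\rho Z_1)-{\rm Re}\,(\av{\rho^2}Z_2)+O(\eta^{3W}).
\label{eq:lnT}
\end{equation}
By Eq.~\eqref{eq:rec}, $z_{n-1}^j=e^{ijQ}(\tau_n\tau_n')^jz_n^j+\rho_nF_j$, where $F_j$ is analytic in the potentials of column $n$, uniformly in $z_n$. We average over the disorder and over $n$, and drop boundary terms that vanish as $L\to\infty$. For $j=1,2$ this gives
\begin{equation}
\big[1-e^{ijQ}\av{(\tau\tau')^j}\big]Z_j=L^{-1}\sum_n\av{\rho_nF_j}.
\label{eq:Z}
\end{equation}

{\it Case (a).} By Eq.~\eqref{eq:rho}, every monomial in the Taylor series of $\rho F_j$ contains each $V_m$. Its average vanishes unless each $V_m$ occurs at least twice. The right side of Eq.~\eqref{eq:Z} is therefore $O(\eta^{2W})$, and so are $\av\rho$ and $\av{\rho^2}$. The variable $X=(\tau\tau')^j$ obeys $|X|\le1$, so
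\[
1-|\av X|^2\ge{\rm Var}\,X=j^2\,{\rm Var}(V_1+V_W)/v^2+O(\eta^3).
\]
The bracket in Eq.~\eqref{eq:Z} thus has modulus at least a constant times $\eta^2$, and $Z_j=O(\eta^{2W-2})$. Since $W\ge2$, Eq.~\eqref{eq:lnT} gives $\xi^{-1}=\av{|\rho|^2}+O(\eta^{2W+1})$. This is Eq.~\eqref{eq:xi}, because the product of the $V_m$ has zero mean.

{\it Case (b).} Now $e^{2iQ}\ne1$, so both brackets stay away from zero and $Z_j=O(\eta^W)$. For $j=1$ we have $F_1=e^{iQ}[1+\tau\tau'z_n^2+O(\eta^W)]$, and hence
\[
Z_1=\frac{e^{iQ}}{1-e^{iQ}}\,\av\rho+O(\eta^{W+1}).
\]
The real part of the fraction is $-\frac12$, and $\rho$ is imaginary at leading order. Equation~\eqref{eq:lnT} becomes $\xi^{-1}=\av{|\rho|^2}-|\av\rho|^2+O(\eta^{2W+1})$, which is Eq.~\eqref{eq:xi}.

\subsection{Limits on any single-channel ribbon}

\subsubsection{The Hofstadter ribbon}

Suppose that $H(k)$ is tridiagonal with nonzero, $k$-independent Raman couplings, as in Ref.~\cite{Celi}. An eigenvector that vanishes on the first leg then vanishes on all legs, by the three-term recursion. So $\chi_R$ and $\chi_L$ are both nonzero on that leg, and an impurity there reflects at first order.

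A $k$-independent change of phases makes all the couplings negative. If $\EF$ cuts the lowest band, both vectors can then be chosen strictly positive, by the Perron--Frobenius theorem. Hence $\chi_L^\dag\chi_R>0$, and a spin-independent impurity also reflects at first order.

\subsubsection{Proof of (iv)}

Place the impurity at $n=0$, and let $\mathcal G=G(n=0)$, a $W\times W$ matrix. By Eq.~\eqref{eq:LS},
\[
r(U)=-\frac{iU}{\sqrt{v_Rv_L}}\;\chi_L^\dag(1-U\mathcal G)^{-1}\chi_R .
\]
This is a polynomial of degree at most $W$ divided by $\det(1-U\mathcal G)$. Unless it vanishes identically, its zero at $U=0$ has order at most $W$. It remains to show that $R\to1$ at large $|U|$.

If $\mathcal Gx=0$, Eq.~\eqref{eq:optical} shows that $x$ is orthogonal to $\chi_R$ and $\chi_L$, and then that $\mathcal G^\dag x=0$. The orthogonal complement of the kernel of $\mathcal G$ is therefore invariant and contains $\chi_R$, and $\mathcal G$ is invertible on it. It follows that $\psi(0)=(1-U\mathcal G)^{-1}\chi_R=O(1/U)$, while $\psi(1)=\psi_R(1)+G(n=1)\,U\psi(0)$ stays bounded. The current $v_RT$ on the bond between these two sites is bilinear in $\psi(0)$ and $\psi(1)$, so it tends to zero.

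\subsubsection{Proof of (v)}

Sufficiency is the proof of (i). For necessity, join two legs $m\ne m'$ whenever $G_{mm'}(n)\ne0$ for some $n$. This relation is symmetric, because the principal-value part of $G(k)$ and the weights of its poles are Hermitian. By (iv), some Born term of $r$ is nonzero. Hence some path leads from the support of $\chi_R$ to the support of $\chi_L$. Let $m_1,\dots,m_\kappa$ be a shortest one.

Choose $n_1,\dots,n_\kappa$ with $G_{m_{j+1}m_j}(n_{j+1}-n_j)\ne0$, and put potentials $U_j$ on the sites $(n_j,m_j)$. The coefficient of $U_1\cdots U_\kappa$ in $r$ is a sum over the orders in which these sites are visited. The leg $m_j$ is at distance exactly $j-1$ from the support of $\chi_R$, so it cannot be visited before step $j$. Only the original order survives, and its contribution is nonzero. Thus some potential on these $\kappa$ legs reflects.

Property (i) therefore forces $\kappa=W$. A shortest path through all the legs allows no further links and no further legs in either support. Numbering the legs along it gives the stated structure. Finally, Cramer's rule gives $H_{1W}(k)=\pm\prod_mG_{m,m+1}(k)/\det G(k)\not\equiv0$.

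\subsection{The ribbon with on-site couplings only}

Here $K=K_0+M$, where $K_0$ is diagonal with elements $t[1-2\cos(k+\gamma m)]$ and $\gamma=2\pi/3$. Put $\vartheta=(k-\gamma)/2$. The identity $\cos3x=\cos x\,(2\cos2x-1)$ gives, on each triple,
\[
K_0^{-1}=\frac{{\rm diag}\big[\cos(\vartheta-\frac\pi3),\,-\cos\vartheta,\,\cos(\vartheta+\frac\pi3)\big]}{t\cos3\vartheta},
\qquad\det K_0=-4t^3\cos^23\vartheta .
\]
This inverse is traceless, and the components of $p_j$ and $q_j$ are reciprocals of each other. Therefore
\[
p_j^TK_0^{-1}q_j=0,\qquad
p_j^TK_0^{-1}p_j=\frac{h_-}{t\cos3\vartheta},\qquad
q_j^TK_0^{-1}q_j=\frac{h_+}{t\cos3\vartheta},
\]
where $h_\pm=\frac98\cos\vartheta\pm\frac{15\sqrt3}{8}\sin\vartheta$.

Write Eq.~\eqref{eq:M} as $M=PCP^T$, where $P$ has columns $p_1,q_1,\dots,p_\nu,q_\nu$. The matrix $Y=P^TK_0^{-1}P$ is diagonal. The matrix $C$ is block diagonal, with blocks $\{p_1\}$, $\{q_j,p_{j+1}\}$, and $\{q_\nu\}$. The Dyson equation gives
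\[
K^{-1}=K_0^{-1}-K_0^{-1}P\,C(1+YC)^{-1}P^TK_0^{-1},
\]
so $K^{-1}$ connects only equal or adjacent triples. Similarly, $\det K=\det K_0\det(1+YC)$ gives
\[
\det K=(-4t^3)^\nu\,(\cos3\vartheta+h_-)(\cos3\vartheta+h_+)\,\mathcal D^{\nu-1},
\qquad\mathcal D=\cos^23\vartheta-\tfrac14h_+h_- .
\]

The factor $\mathcal D$ is positive. To see this, put $s=\sin^2\vartheta$, so that
\[
\mathcal D=(1-s)(1-4s)^2-\tfrac{81}{256}\big(1-\tfrac{28}{3}s\big).
\]
For $s>3/28$, the first term is nonnegative and the quantity subtracted is negative. For $s\le3/28$, the inequality $(1-s)(1-4s)^2\ge1-9s$ gives $\mathcal D\ge\frac{175}{256}(1-9s)>0$.

The two other factors do not vanish at $\cos\vartheta=0$. With $x=\tan\vartheta$,
\[
\frac{\cos3\vartheta+h_-}{\cos\vartheta}=\frac{4}{1+x^2}-\frac{15}{8}-\frac{15\sqrt3}{8}\,x .
\]
The slope of the first term is at most $12\sqrt3/8$, so this function has negative derivative. It has one simple zero $x_0>0$, and the factor containing $h_+$ has its zero at $-x_0$. The ribbon is therefore single-channel.

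The function above is nonzero at $x=1/\sqrt3$, so $\cos3\vartheta\ne0$ at both zeros. Substitution shows that the null vectors of $K$ are $K_0^{-1}p_1$ and $K_0^{-1}q_\nu$. They lie on the first and the last triple, so the poles add no further elements to the retarded Green's function. The proof of (i) now applies with triples in place of legs. Moreover, a nonzero Born term of $r$ must contain a factor of $V$ from every triple, so $r=O(V^\nu)$.

\end{document}
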